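\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\EQ}{\begin{equation}}
\newcommand{\EN}{\end{equation}}
\newcommand{\var}{\varepsilon}

\begin{document}

\begin{center}
{\large\bf Three-body decays and lifetimes of the heavy particles\\ in Ising field theory with magnetic field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Five of the eight particles of the critical Ising model in a magnetic field decay when the temperature is moved away from its critical value. Widths have been computed for $A_4$ and $A_5$, which only have two-body channels. We show that the decay vertices obey a recursion relation at zero total momentum, find the five-point vertex in closed form, and determine the complete leading-order widths of $A_6$ and $A_7$. The universal lifetime ratios are $t_4/t_6=1.246$ and $t_4/t_7=1.20$, so that the lifetime does not keep growing with the mass. Three-body channels account for 39\% of the decays of $A_6$ and 88\% of those of $A_7$. One partial width of $A_8$ is also obtained, and shows that all five particles decay at second order in the temperature deviation.
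\end{abstract}

\section{Ising field theory near the critical isotherm}

Strongly coupled field theories rarely allow for an analytic calculation of decay rates. An exception arises in two dimensions, where integrability can protect a particle lying above threshold and a small perturbation can remove the protection. The basic example is the scaling Ising model, with action
\EQ
{\cal A}={\cal A}_{CFT}-\tau\int d^2x\,\var(x)-h\int d^2x\,\sigma(x)\,.
\EN
At $\tau=0$ it is integrable and has eight particles $A_a$ \cite{Zam}. Throughout we set $m_1=1$, so that
\EQ
m_2,\ldots,m_8=1.61803,\ 1.98904,\ 2.40487,\ 2.95630,\ 3.21834,\ 3.89116,\ 4.78339\,.
\label{masses}
\EN

For $\tau\neq0$ the last five are unstable. Using form factor perturbation theory \cite{DMS}, Delfino, Grinza and Mussardo \cite{DGM,Delfino} computed the widths of $A_4$ and $A_5$ to order $\tau^2$. They found the lifetime ratio $t_4/t_5=0.233$, and observed that phase space and dynamics both favour a lifetime increasing with the mass. The vertices for decay into $A_1A_1$ were confirmed in finite volume \cite{PT}. The resonance $A_4$ has since been studied by Hamiltonian truncation \cite{GY}, in real-time scattering \cite{Jha} and in the dynamical structure factor \cite{WW}. Many-particle form factors have been generated for other purposes \cite{HKT,cascade,HSZ}. To our knowledge, however, the widths of the heavier particles have not been determined. They involve final states with more than two particles.

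Here we compute all four partial widths of $A_6$, all eight of $A_7$, and the width for $A_8\to A_1A_1$. The assumptions are those of \cite{DGM}, namely the form factor bootstrap and perturbation theory in $\tau$. Section~2 collects the known input. Section~3 derives the exact formulae for the vertices, and section~4 evaluates them. The other channels of $A_8$ are covered by the formulae, but we have not evaluated them.

\section{Form factors of the energy operator}

We use the notation $\zeta=e^{i\pi/30}$, $\omega=\zeta^{10}$, $c_k=2\cos(k\pi/30)$, $\lambda=c_4$ and
\EQ
g(x)=\frac{x+x^{-1}-c_{22}}{x+x^{-1}-c_{10}}=1+\frac{\lambda^2-1}{x+x^{-1}-1}\,,\qquad
\phi(x)=g(\omega x)\,g(\omega^2x)\,.
\EN
Notice that $\phi(-x)=\phi(1/x)$. All form factors refer to $\var/\langle\var\rangle$ at $\tau=0$.

The form factors of the lightest particle are a continuation of those of an exponential operator in the Bullough--Dodd model \cite{Acerbi,BL}. In the form given by Alekseev \cite{Alekseev}, specialized to $b^2=-3/8$ and to $\var=\Phi_{1,3}$, they read
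\begin{align}
F_{1\ldots1}(\theta_1,\ldots,\theta_N)&=F_1^N\,j(x_1,\ldots,x_N)\prod_{k<l}R(\theta_k-\theta_l)\,,\qquad x_k=e^{\theta_k}\,,
\label{ff}\\
j(x_1,\ldots,x_N)&=(1+\lambda)^{-N}\sum_{\nu\in\{+,0,-\}^N}\ \prod_k v_{\nu_k}\prod_{k<l}g_{\nu_k\nu_l}(x_k/x_l)\,.
\label{sum}
\end{align}
Here $v_\pm=\omega^{\pm1}$, $v_0=\lambda$, $g_{\nu'\nu}(x)=g_{\nu\nu'}(1/x)$ and
\[
g_{++}=g_{--}=1\,,\qquad g_{00}=g\,,\qquad g_{+0}(x)=g_{0-}(x)=g(\omega x)\,,\qquad g_{+-}=\phi\,.
\]
The function $R$ is determined by
\EQ
R(i\pi-\theta)=\exp\int_0^\infty\frac{dt}{t}\,
\frac{4\sinh\frac t5\,\sinh\frac{8t}{15}\,\cos\frac{\theta t}{\pi}}{\sinh t\,(2\cosh\frac t3-1)}\,,\qquad
R(\theta)R(\theta+i\pi)=\frac1{\phi(e^\theta)}\,.
\label{R}
\EN

The function $j$ is rational, symmetric, homogeneous of degree zero and invariant under inversion of all its variables. It factorizes when a group of variables is scaled to infinity. Its only poles are simple, and lie at $x_k/x_l=\omega^{\pm2}$ and $x_k/x_l=-1$ \cite{Alekseev}. With $Y$ denoting the other variables, the singular terms of (\ref{sum}) give
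\begin{align}
j(x,x',Y)&\simeq\frac{\beta}{s_{xx'}-1}\,\prod_{y\in Y}g(u/y)\ j(u,Y)\,,\qquad u=x+x'\,,
\label{bound}\\
j(-ue^{\delta},u,Y)&\simeq\frac{i\kappa}{\delta}\Big[\prod_{y\in Y}\phi(u/y)-\prod_{y\in Y}\phi(y/u)\Big]\,j(Y)\,,
\label{kin}
\end{align}
where $s_{xx'}=(x+x')^2/xx'$ is the squared mass of the pair and
\EQ
\beta=\lambda(\lambda-1)\,,\qquad \kappa=\frac{\kappa_0}{2\sqrt3\,(\lambda^2-1)}\,,\qquad \kappa_0=(\lambda-1)^2(\lambda^2-3)\,.
\EN

For a set of variables $X$ we write $P=\sum x$, $\bar P=\sum x^{-1}$ and $M^2=P\bar P$. The first few functions are $j(x)=1$, $j(x,x')=1+\beta/(s_{xx'}-1)$ and
\EQ
j(x_1,x_2,x_3)=C+\frac{M^2}{M^2-1}\left[\frac{\beta\,(M^2+\lambda^2-4)(M^2+\beta-1)}{D}-\kappa_0\right],
\label{j3}
\EN
with
\EQ
D=\prod_{k<l}(s_{x_kx_l}-1)\,,\qquad C=1-\beta+\kappa_0=-0.279772776\,.
\EN
Indeed, (\ref{j3}) has the residues (\ref{bound}) and (\ref{kin}), and tends to $j(x_1,x_2)$ as $x_3\to0,\infty$.

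\begin{table}
\begin{center}
\begin{tabular}{|c|l|r|r|}\hline
$a$ & exponents $k$ in $X_a=\{\zeta^k\}$ & $j(X_a)$\quad & $F_a$\quad\\ \hline\hline
1 & $0$ & $1$ & $-3.706584$\\
2 & $\pm6$ & $1.9339546$ & $3.422288$\\
3 & $\pm1$ & $1.5111703$ & $-2.384334$\\
4 & $-9,\,3,\,5$ & $9.6252607$ & $2.268406$\\
5 & $0,\,\pm2$ & $4.6199223$ & $1.213383$\\
6 & $\pm5,\,\pm7$ & $103.72511$ & $-0.961764$\\
7 & $\pm1,\,\pm3$ & $31.677687$ & $0.452303$\\
8 & $0,\,\pm2,\,\pm4$ & $526.8893$ & $-0.105848$\\ \hline
\end{tabular}
\end{center}
\caption{Constituents of the particles. The one-particle form factors are from \cite{DS,Delfino}.}
\label{const}
\end{table}

The other particles are reached through the fusions $11\to2$, $11\to3$, $12\to4$, $13\to5$, $22\to6$, $15\to7$ and $17\to8$ (see \cite{Hara} for a related lattice construction). In this way $A_a$ is represented by the set of constituents $X_a$ of Table~\ref{const}. No two constituents have ratio $\omega^{\pm2}$ or $-1$. Hence $j$ is regular, and the fusion poles come from the factors $R$. Their residues contribute one constant for each particle, which is fixed by asymptotic factorization \cite{DSC}. The result is
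\EQ
F_{a_1\ldots a_n}(\theta_1,\ldots,\theta_n)=j\Big(\bigcup_r e^{\theta_r}X_{a_r}\Big)\,{\cal R}\,\prod_r\frac{F_{a_r}}{j(X_{a_r})}\,,\qquad
{\cal R}=\prod_{r<r'}\prod_{k,k'}R\Big(\theta_r-\theta_{r'}+i\pi\frac{k-k'}{30}\Big),
\label{fused}
\EN
where $k$ and $k'$ run over the exponents of $X_{a_r}$ and $X_{a_{r'}}$.

\section{Vertices at zero total momentum}

A decay vertex is the form factor (\ref{fused}) with the decaying particle at rapidity $i\pi$ and with vanishing total momentum. For $A_7$ the sum (\ref{sum}) has up to $3^8$ terms. We reduce it by deforming the momenta while keeping their sum equal to zero. This is the idea behind on-shell recursion \cite{BCFW}, which was applied to two-dimensional tree amplitudes in \cite{Gabai}. The recursion of \cite{Alekseev}, by contrast, moves a single momentum.

Given a set $X$, its momentum is balanced by the two roots $y,y'$ of $z^2+Pz+P/\bar P$. We call them the balancing pair of $X$, and define
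\EQ
W(X)=\frac{j(X,y,y')}{C^2}\,,\qquad K(X)=\frac{j(X,-1/\bar P)}{C}\,.
\label{WK}
\EN
In every decay vertex the first factor of (\ref{fused}) is $C^2$ times a value of $W$.

The triples which balance $X$ form a one-parameter family. They are the roots of
\EQ
z^3+Pz^2+\bar Pwz+w=0\,,\qquad\mbox{so that}\qquad w=w(z)\equiv-\frac{z^2(z+P)}{1+\bar Pz}\,.
\label{cubic}
\EN
Since $j$ is symmetric in the three roots, $W(X,z)$ is a rational function of $w$. We now determine it for generic $X$.

\vspace{.3cm}
{\em Behaviour at infinity.} As $w\to\infty$ one root tends to $-1/\bar P$. Let $Y$ consist of this root and of $X$. The other two roots, $u$ and $-ue^\delta$, diverge, and momentum conservation gives $u\delta\to P(Y)$. Factorization does not apply directly, because the pair approaches the pole (\ref{kin}).

By (\ref{sum}), $\delta\cdot j$ is analytic in $\delta$ and $1/u$ near the origin. Thus $j$ is the right hand side of (\ref{kin}) plus an analytic remainder. The remainder tends to $j(-u,u)\,j(Y)=(1-\beta)j(Y)$. Since $\phi(x^{\pm1})=1\mp i\sqrt3(\lambda^2-1)/x+O(x^{-2})$ at large $x$, the pole term tends to $\kappa_0\,j(Y)$. Altogether $j\to Cj(Y)$, that is
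\EQ
\lim_{w\to\infty}W(X,z)=K(X)\,.
\label{limit}
\EN
By inversion, the limit $w\to0$ is also finite, and equals $j(X,-P)/C$.

\vspace{.3cm}
{\em Poles.} A first family of poles arises when a root reaches one of the points $p=\omega^{\pm2}x$ or $p=-x$, with $x\in X$. Let $X_p$ be obtained from $X$ by replacing $x$ with $u=\omega^{\pm1}x$ in the first case, and by removing $x$ in the second. Let $Y_p$ consist of $X\setminus x$ and of the balancing pair of $X_p$. By (\ref{bound}) and (\ref{kin}), the residue of $W(X,z)$ at $z=p$ is $ip\,r_p$, where
\EQ
r_p=W(X_p)\times\begin{cases}
\displaystyle\mp\frac{\beta}{\sqrt3}\prod_{y\in Y_p}g(u/y)\,,& p=\omega^{\pm2}x\,,\\[4mm]
\displaystyle\kappa\Big[\prod_{y\in Y_p}\phi(x/y)-\prod_{y\in Y_p}\phi(y/x)\Big]\,,& p=-x\,.
\end{cases}
\label{rp}
\EN

The remaining poles are internal to the triple. For the roots of (\ref{cubic}),
\EQ
\prod_{k<l}(z_k+z_l)=(1-M^2)\,w\,,\qquad D=M^4-\bar P^3w-\frac{P^3}{w}=-\frac{\bar P^3}{w}(w+y^2y')(w+y'^2y)\,.
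\label{D}
\EN
The first identity excludes a pole of type (\ref{kin}). The second gives two poles of type (\ref{bound}). At $w=-y^2y'$ two roots fuse into $y$, and the third equals $y'$. There the two non-vanishing factors of $D$ multiply to $M^2(M^2-3)$, while $g(y/y')=(M^2+\lambda^2-4)/(M^2-3)$. Collecting all the poles and using (\ref{limit}) we arrive at
\begin{align}
W(X,z)={}&K(X)+\sum_p\frac{ip\,w'(p)\,r_p}{w(z)-w(p)}\nonumber\\
&+\beta\,(M^2+\lambda^2-4)\,W(X)\left[\frac{y^3y'^2}{y^2-y'^2}\,\frac{\prod_{x\in X}g(y/x)}{w(z)+y^2y'}+(y\leftrightarrow y')\right].
\label{rec}
\end{align}
This expresses a vertex with $N$ constituents through smaller vertices and one form factor with $N-2$ constituents. The latter, $K(X)$, follows from the partial fraction expansion of $j(X,z)$ in $z$. Special sets $X$ are reached by continuity.

\vspace{.3cm}
{\em The five-point vertex.} The recursion starts from sets of three elements, for which
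\EQ
W(x_1,x_2,x_3)=1+\frac{M^2}{(M^2-1)D}=\frac{e_2e_3}{e_2e_3-e_5}\,.
\label{five}
\EN
Here the $e_k$ are the elementary symmetric polynomials of all five variables, so that $e_1=e_4=0$. Multiplying the cubic with roots $x_k$ by the quadratic of the balancing pair gives $e_2e_3/e_5-1=(M^2-1)D/M^2$, which is the second equality.

To prove the first we need to control points where several polar hyperplanes of $j$ meet. Expand $j$ in terms which are homogeneous in the distance $\epsilon$ from such a point. A term of negative degree without residues would be a polynomial, and therefore vanishes. Hence $j=O(1)$ if all the residues are $O(\epsilon)$, and $j=O(1/\epsilon)$ if they are $O(1)$. There are two relevant cases.
\begin{itemize}
\item[(a)] The variables form two or three nearly opposite pairs. The bracket in (\ref{kin}) is $O(\epsilon)$, because $\phi(-x)=\phi(1/x)$. So $j=O(1)$ for two pairs, and then for three. In particular, when $X$ has three elements, the points $p=-x$ are not poles and are omitted from (\ref{rec}).
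\item[(b)] They form one nearly opposite pair and a triple close to $(x,\omega^2x,\omega^4x)$. The residues (\ref{bound}) are $O(1)$ by (a). The bracket in (\ref{kin}) vanishes on the exact triple, and (\ref{j3}) is $O(1/\epsilon)$ there. So $j=O(1/\epsilon)$.
\end{itemize}

Now take $X=\{x_4,x_5\}$ in (\ref{cubic}). Momentum conservation forces every singular configuration to be of type (b), and therefore to lie at one of the two zeros of $D$. The poles there are at most simple. At $w=0,\infty$ the function tends to $1$, by (\ref{limit}) and by (\ref{j3}) at $M^2=0$. It must then equal $1+b/(e_2e_3/e_5-1)$, with $b$ a function of $x_4/x_5$ only. By symmetry $b$ is also a function of $x_1/x_2$ only, so it is a constant.

To find it we place the variables at the fifth roots of unity, where $e_2=0$. The functions $g_{+0}$, $g_{0-}$ and $g_{+-}$ all vanish at $\zeta^{12}$. Going around the pentagon, only the three constant assignments $\nu$ survive in (\ref{sum}). Since $\lambda\,g(\zeta^{12})g(\zeta^{24})=-1$, they add up to $\omega^5+\omega^{-5}-1=0$. Thus $b=1$, which proves (\ref{five}).

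Together with (\ref{fused}), this formula also gives in closed form the first order amplitudes for $A_1A_1\to A_1A_2$, $A_1A_3$ and $A_1A_1A_1$ at all energies.

\section{Decay of the heavy particles}

The spectrum (\ref{masses}) allows the channels
\begin{align*}
A_6&\to A_1A_1,\ A_1A_2,\ A_1A_3,\ A_1A_1A_1\,,\\
A_7&\to A_1A_1,\ A_1A_2,\ A_1A_3,\ A_1A_1A_1,\ A_2A_2,\ A_1A_4,\ A_2A_3,\ A_1A_1A_2\,.
\end{align*}
We place the decaying particle at $X_c$ and the products at $-e^{\theta}X_a$. The channel $A_1A_1$ then corresponds to $W(X_c)$.

Most of the sets we need consist of powers of $\zeta$. We label them by the gaps between consecutive exponents, so that $X_6$ is $[2,10,2]$. Reversing the gaps does not change $W$. For such a set the balancing pair enters (\ref{rp}) only through
\EQ
g(\zeta^n/y)\,g(\zeta^n/y')=\frac{q_{n+22}\,q_{n-22}}{q_{n+10}\,q_{n-10}}\,,\qquad q_n=M^2+\sum_kc_{n-k}\,,
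\label{q}
\EN
where $k$ runs over the exponents of the set. One application of (\ref{rec}) to (\ref{five}) gives the values for four elements in Table~\ref{Wtab}, and a second application gives those for five.

\begin{table}
\begin{center}\small
\begin{tabular}{|l|r||l|r||l|r|}\hline
$X$&$W(X)$&$X$&$W(X)$&$X$&$W(X)$\\ \hline\hline
$[2,2,2]$&$2.9517951$&$[2,4,8]$&$4.8329567$&$[6,2,6]$&$4.3911834$\\
$[2,2,4]$&$3.1165138$&$[2,6,6]$&$4.8318626$&$[6,6,6]$&$10.643135$\\
$[2,2,8]$&$3.9349398$&$[2,12,2]$&$8.1923632$&$[8,4,12]$&$-3.2616404$\\
$[2,2,12]$&$7.5210700$&$[4,2,6]$&$3.7460796$&$[2,2,2,2]$&$25.06545$\\
$[2,2,14]$&$17.238561$&$[4,2,12]$&$12.294912$&$[4,2,4,2]$&$36.61293$\\
$[2,0,12]$&$5.3257205$&$[4,4,4]$&$3.7999956$&$[2,4,6,2]$&$60.94372$\\
$[2,10,2]$&$5.3744091$&$[4,4,8]$&$6.1441221$&$[2,2,10,2]$&$131.59221$\\
$[2,4,2]$&$3.1633875$&$[4,8,4]$&$6.5265383$&&\\ \hline
\end{tabular}
\end{center}
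\caption{The six- and seven-point vertices used in the recursion.}
\label{Wtab}
\end{table}

\vspace{.3cm}
{\em Final states with three constituents.} The squared masses $s_1,s_2,s_3$ of the three pairs have sum $m_c^2+3$ and product $(m_c^2-1)^2$. The only free symmetric invariant is
\EQ
E=s_1s_2+s_2s_3+s_3s_1=E_c(s_k)\,,\qquad E_c(s)\equiv s\,(m_c^2+3-s)+\frac{(m_c^2-1)^2}{s}\,.
\EN
Since $D=E_c(1)-E$, equation (\ref{D}) shows that $E$ is linear in $w+1/w$. For $c\geq5$ the set $X_c$ is invariant under inversion. The poles at $p$ and $1/p$ then combine, and (\ref{rec}) becomes
\EQ
U_c(E)\equiv W(X_c,z)=K(X_c)+\frac{B_0}{E-E_c(1)}+\sum_{0<n<30}\frac{B_n}{E-E_c(\mu_n)}\,.
\label{U}
\EN
The sum runs over the poles $p=\zeta^n$, with $\mu_n=m_c^2+1+m_cc_n$ and
\EQ
B_n=-2m_c\sin\frac{n\pi}{30}\,E_c'(\mu_n)\,r_{\zeta^n}\,,\qquad
B_0=-\beta m_c^2\,(m_c^2+\lambda^2-4)\,W(X_c)\prod_{x\in X_c}g(y/x)\,.
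\label{B}
\EN
This single function gives the vertex for $A_1A_1A_1$, for $A_1A_2$ at $E=E_c(m_2^2)$, and for $A_1A_3$ at $E=E_c(m_3^2)$. Its coefficients are in Table~\ref{Utab}.

As an example, take $c=6$ and $n=13$. The exponent $-7$ moves to $3$, so that $X_p=[8,2,2]$. The other constituents contribute $g(\zeta^8)g(\zeta^2)g(\zeta^4)=104.326$ to (\ref{rp}), and (\ref{q}) contributes $0.237891$. With $E_6'(\mu_{13})=-12.5775$ one finds $B_{13}=-6747.2$.

Only one entry of the table needs a limit. For $c=6$ and $n=25$, equation (\ref{rp}) contains $\phi(\zeta^2)\phi(\zeta^{-10})=0\cdot\infty$. Displacing the two $A_2$'s which form $A_6$ relative to each other gives the value $-g(1)g(\zeta^{12})\sin\frac{4\pi}{15}/\sin\frac{\pi}{3}$.

\begin{table}
\begin{center}\small
\begin{tabular}{|c|c|c|l|r|r|}\hline
$c$&$K(X_c)$&$n$&$X_p$&pole in $E$&$B_n$\quad\\ \hline\hline
5&$1.898283$&0&&$70.642348$&$-7.78178$\\
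&&18&$[2,6]$&$37.852754$&$-166.91929$\\
&&20&$[4,8]$&$42.451255$&$99.30410$\\
&&22&$[2,12]$&$44.805270$&$-12.60428$\\ \hline
6&$22.15908$&0&&$99.924551$&$-52.06422$\\
&&13&$[2,2,8]$&$15.298632$&$-6747.1816$\\
&&15&$[2,0,12]$&$30.425329$&$3921.6959$\\
&&23&$[2,10]$&$57.915722$&$-16.012302$\\
&&25&$[2,12]$&$58.946372$&$2.184176$\\ \hline
7&$8.95085$&0&&$217.111851$&$-76.87005$\\
&&17&$[2,2,4]$&$66.314133$&$-10598.4340$\\
&&19&$[4,2,6]$&$82.435428$&$12877.5348$\\
&&21&$[2,4,8]$&$93.332148$&$-5068.6016$\\
&&23&$[2,2,12]$&$99.924551$&$707.9957$\\
&&27&$[2,2]$&$105.046198$&$-4.959675$\\ \hline
\end{tabular}
\end{center}
\caption{The coefficients of (\ref{U}).}
\label{Utab}
\end{table}

\vspace{.3cm}
{\em Final states with four constituents.} The other four channels of $A_7$ are contained in
\EQ
V(s)=W(X_7,zX_2)\,,\qquad s=m_7^2+m_2^2+m_7m_2\,(z+1/z)\,.
\EN
By inversion symmetry this is a rational function of $s$, the squared mass of the balancing pair. The channel $A_1A_1A_2$ corresponds to $4\leq s\leq(m_7-m_2)^2$, the channel $A_2A_2$ to $s=m_2^2$, and $A_2A_3$ to $s=m_3^2$. The channel $A_1A_4$ corresponds to $s=2+2\cosh(\Theta-i\pi/6)$, where $2m_4\cosh\Theta=m_7^2-m_4^2-1$.

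The argument leading to (\ref{limit}) shows that $V$ is finite at $s=0$. As $z\to\infty$, the constituents of $A_2$ and one member of the pair diverge together. The function $j$ factorizes, and these three variables contribute (\ref{j3}) at $M^2=0$, namely $C$. Therefore
\EQ
V(s)=K(X_7)+\sum_l\frac{\rho_l}{s-s_l}\,.
\label{V}
\EN

To find the poles, let $i\alpha$ and $i\alpha'$ be the rapidities of $A_2$ and of one $A_1$ relative to $A_7$. They are related by
\EQ
m_7^2+m_2^2+2m_7m_2\cos\alpha+2m_7\cos\alpha'+2m_2\cos(\alpha'-\alpha)=0\,.
\label{curve}
\EN
The poles occur when one of the relative angles equals $\pm n\pi/30$, with $n$ listed in Table~\ref{Vtab}. For the angles $\alpha$, $\alpha'$ and $\alpha'-\alpha$, the residue $\rho_l$ is (\ref{rp}) times the derivative of $s$ with respect to that angle along (\ref{curve}). The residue at $s=1$ is read from (\ref{bound}). All other candidate poles are cancelled by the zeros of $g$ and $\phi$.

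For $\alpha=n\pi/30$ with $n=23,25,27$, both constituents of $A_2$ are singular at once, and a limit is needed. We displace the constituent of $A_7$ with exponent $n-24$ by a small angle. Then (\ref{kin}) has a simple zero from $\phi(\zeta^2)$. It multiplies the pole (\ref{bound}) between the exponents $n-6$ and $n-26$, and the product has a finite limit.

\begin{table}
\begin{center}\small
\begin{tabular}{|c|c|l|r|r|}\hline
pair&$n$&reduced set, or its $W$&$s_l$\qquad&$\rho_l$\qquad\\ \hline\hline
$A_7A_2$&11&$[2,2,2,2]$&$22.88078274$&$48371.852$\\
&13&$[4,2,4,2]$&$20.37716940$&$-103175.920$\\
&15&$[2,4,6,2]$&$17.75913541$&$75308.065$\\
&17&$[2,2,10,2]$&$15.14110142$&$-20637.240$\\
&21&$[2,2,12]$&$10.35771531$&$1082.0505$\\
&23&$[2,4]$&$8.40142011$&$-225.08764$\\
&25&$[6,6]$&$6.85410197$&$21.69348$\\
&27&$[2,12]$&$5.78338612$&$-1.15510$\\ \hline
$A_7A_1$&17&$0.07508+0.00134i$&$1.830295+2.729196i$&$-3.32718-0.90471i$\\
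&19&$0.07672+0.00303i$&$2.510018+2.405408i$&$5.45658+1.78158i$\\
&21&$0.08034+0.01240i$&$3.107108+1.975932i$&$-3.20173-1.28827i$\\
&23&$0.09376+0.04380i$&$3.596182+1.486129i$&$0.71472+0.41560i$\\
&27&$0.08352$&$4.200710+0.546175i$&$-0.02980-0.04064i$\\ \hline
$A_2A_1$&14&$0.28471$&$5.009727-3.813470i$&$-0.01163+0.05400i$\\
&24&$[2,2,2]$&$-2.060824-12.352337i$&$-0.60220+0.80396i$\\ \hline
$A_1A_1$&20&$0.07542$&$1$&$0.01077$\\ \hline
\end{tabular}
\end{center}
\caption{The poles of (\ref{V}). Each complex pole is accompanied by its conjugate.}
\label{Vtab}
\end{table}

\vspace{.3cm}
{\em Widths.} We write the leading partial widths as
\EQ
\Gamma_{c\to a_1\ldots a_n}\simeq\frac{(\tau\langle\var\rangle)^2}{m_c}\,\gamma\,,\qquad
\gamma=\frac{1}{\prod_aN_a!}\int\prod_{r=1}^n\frac{d\theta_r}{2\pi}\,(2\pi)^2\delta^2\Big(p_c-\sum_rp_r\Big)\,|\hat f|^2\,.
\label{golden}
\EN
Here $\hat f=F_{ca_1\ldots a_n}(i\pi,\theta_1,\ldots,\theta_n)$, and $N_a$ counts the products of species $a$. For two products with momenta $\pm p$ this gives $\gamma=2^{1-\delta_{ab}}|\hat f|^2/(m_cp)$, as in \cite{DGM}. For $A_c\to A_1A_1A_b$, integration over the rapidities of $A_b$ and of the centre of mass of the pair leaves
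\EQ
\gamma=\frac{2}{\pi\,3^{\delta_{b1}}}\int_4^{s_-}\frac{|\hat f|^2\,ds}{\sqrt{s(s-4)(s_--s)(s_+-s)}}\,,\qquad s_\pm=(m_c\pm m_b)^2\,.
\label{three}
\EN
Equations (\ref{fused}), (\ref{U}), (\ref{V}) and (\ref{three}) give the widths of $A_6$ and $A_7$ exactly at order $\tau^2$. The integrals have smooth integrands once the square roots at the endpoints and the nearby $A_3$ pole are treated analytically, and a few Gauss nodes suffice. The results are in Table~\ref{res}.

\begin{table}
\begin{center}\small
\begin{tabular}{|l|r|r|r|r|r|}\hline
decay&$|W|$\ &$|{\cal R}|$\ &$|\hat f|$\ &$\gamma$\ &fraction (\%)\\ \hline\hline
$4\to11$&$1.20906$&$119.9$&$36.73$&$840$&$100$\\ \hline
$5\to11$&$1.04570$&$64.88$&$19.16$&$114.1$&$47.4$\\
$5\to12$&$0.08352$&$996.1$&$11.22$&$126.8$&$52.6$\\ \hline
$6\to11$&$5.37441$&$283.0$&$15.16$&$56.7$&$4.0$\\
$6\to12$&$0.06814$&$2.556\times10^4$&$8.29$&$46.5$&$3.3$\\
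$6\to13$&$0.26773$&$2.302\times10^4$&$26.16$&$749$&$53.5$\\
$6\to111$&&&&$548$&$39.1$\\ \hline
$7\to11$&$2.95180$&$156.7$&$7.10$&$7.77$&$0.48$\\
$7\to12$&$0.07542$&$6917$&$3.82$&$5.29$&$0.32$\\
$7\to13$&$0.28471$&$7237$&$13.47$&$77.4$&$4.7$\\
$7\to22$&$0.00410$&$1.692\times10^5$&$2.4$&$1.4$&$0.09$\\
$7\to14$&$0.01325$&$5.294\times10^5$&$6.85$&$27.4$&$1.7$\\
$7\to23$&$0.02934$&$1.155\times10^5$&$10.58$&$79.2$&$4.8$\\
$7\to111$&&&&$213$&$13$\\
$7\to112$&&&&$1.22\times10^3$&$75$\\ \hline
$8\to11$&$25.0654$&$306.4$&$1.659$&$0.265$&\\ \hline
\end{tabular}
\end{center}
\caption{Vertices, partial widths and branching fractions as $\tau\to0$. Here $|\hat f|=C^2|W{\cal R}|\prod|F_a|/j(X_a)$, the product including the decaying particle. The first three rows are the cases known from \cite{DGM}.}
\label{res}
\end{table}

Summing over the channels gives $\gamma_6=1.401\times10^3$ and $\gamma_7=1.63\times10^3$. With $\langle\var(x)\var(0)\rangle\to|x|^{-2}$ at short distances one has $(\langle\var\rangle/m_1)^2=0.2068$ \cite{Fateev,FLZZ}, so that
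\EQ
\mbox{Im}\,m_6^2\simeq-290\,\tau^2\,,\qquad \mbox{Im}\,m_7^2\simeq-338\,\tau^2\,.
\EN
The lifetimes $t_c=1/\Gamma_c$ have the universal ratios
\EQ
\lim_{\tau\to0}\frac{t_4}{t_6}=1.246\,,\qquad \lim_{\tau\to0}\frac{t_4}{t_7}=1.20\,.
\label{ratios}
\EN
For $A_8$, the last row of the table gives the bound $|\mbox{Im}\,m_8^2|\geq0.054\,\tau^2$ at leading order. None of the five widths is therefore postponed to a higher order in $\tau$.

It follows from (\ref{ratios}) that
\EQ
t_6<t_7<t_4<t_5\,,
\EN
with $A_5$ living more than five times longer than either $A_6$ or $A_7$. The decrease of the vertex with the mass noticed in \cite{DGM,Delfino} does continue up to $A_8$ in the channel $A_1A_1$. The total widths, however, are dominated by the new channels.

A heuristic picture accounts for the size of the result. The particles $A_6$ and $A_7$ are loosely bound states of $A_1A_4$ and $A_2A_4$, with binding energies $0.19$ and $0.13$. They can decay through the decay of the $A_4$ they contain, and indeed $\Gamma_{7\to112}/\Gamma_4=0.90$. Since $A_8$ is a very loosely bound $A_4A_4$ state, this suggests $\Gamma_8\approx2\Gamma_4$. We have not derived this estimate.

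\vspace{.3cm}
{\em Checks.} The decimals in the tables are direct evaluations of the formulae above, and their last digit may be affected by rounding. Since (\ref{U}) and (\ref{V}) involve large cancellations, independent checks are useful.

First, the top three rows of Table~\ref{res} agree with the values $36.730$, $19.163$ and $11.218$ of \cite{DGM}.

Second, the fusion $A_1A_2\to A_2$ plays no role in the derivation of (\ref{U}) and (\ref{V}). It implies that $\tilde X_2=\{\zeta^{-12},1,\zeta^{12}\}$ represents the same particle as $X_2$. Comparing the two versions of (\ref{fused}) with the help of (\ref{R}) gives
\EQ
\frac{j(\tilde X_2,Y)}{j(\tilde X_2)}=\frac{j(X_2,Y)}{j(X_2)}\prod_{y\in Y}\frac{(y+y^{-1}-c_{24})(y+y^{-1}-c_{14})}{(y+y^{-1}-c_{18})(y+y^{-1}-c_{8})}\,.
\EN
This identity and its residues relate each of our functions to a simpler one. From (\ref{five}), $U_6$ and $U_7$, respectively, they predict
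\[
U_6(E_6(m_5^2))=29.2822\,,\qquad U_7(E_7(m_7^2+1))=249.5222\,,\qquad V(4.200710-6.500516i)=-0.01031\,.
\]
Tables~\ref{Utab} and \ref{Vtab} reproduce all three values, including the vanishing imaginary part of the last.

\section{Heavy resonances in numerical studies}

The two-body vertices of Table~\ref{res} can be measured from avoided level crossings on a cylinder, as was done in \cite{PT} for $A_4$ and $A_5$. Two-particle levels, however, account for only 61\% of the width of $A_6$ and 12\% of that of $A_7$. These resonances thus provide analytically known test cases for finite volume methods aimed at three-body decays.

Real-time collisions \cite{Jha} offer another test. At the peak of a narrow resonance with branching fraction $b$ into $A_1A_1$, the Breit--Wigner formula gives $|S_{11}|=|1-2b|$. The probability of an inelastic collision, which is of order $\tau^2$ at generic energies, there tends to the finite value $4b(1-b)$ as $\tau\to0$. Table~\ref{res} predicts $0.155$ at the peak of $A_6$ and $0.019$ at that of $A_7$.

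\end{document}
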